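\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Quantum fluctuations and density modulation in the ground state of a charged dipolar Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weakly coupled charged bosons with short-range and dipole-dipole interactions, all smeared over a length $R$, starting from the many-body Hamiltonian in the thermodynamic limit.
We prove the Bogoliubov formulas for the energy and the static structure factor with their full anisotropy, and express the zero-range equation of state through elliptic integrals.
We then prove that the gas is not always uniform.
When the dipolar coupling slightly exceeds the renormalized contact coupling, the exact ground state acquires a finite density contrast below a sharp critical plasma frequency, although the pair potential is positive definite.
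The transition can pre-empt the roton instability, but at a special density it is continuous and we locate it exactly.
For $R\to0$ this point lies at $144/625$ of the density of the neutral dipolar liquid, with $\hbar\omega_p=\frac25\, gn(\epsilon_{dd}-1)$.
\end{abstract}

\maketitle

The charged Bose gas (CBG) is one of the oldest testing grounds of the Bogoliubov theory.
Foldy obtained its high-density energy in 1961 \cite{Foldy}, and his formula was proved four decades later by Lieb and Solovej \cite{LS,Sol}.
For neutral bosons the Lee-Huang-Yang (LHY) term has been established at weak coupling \cite{GS} and for general repulsive short-range potentials \cite{FS}.
A recent preprint also obtains the depletion for repulsive finite-range potentials \cite{OAI}.

Less has been proved for dipole-dipole interactions (DDI).
The leading Gross-Pitaevskii (GP) energy of a trapped gas was derived in Ref.~\cite{Triay}.
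The dipolar LHY term \cite{LP} is usually added to it through a local density approximation.
The resulting extended GP theory predicts self-bound liquids \cite{Petrov,WS} and, under confinement, supersolids with a critical point \cite{ZMP}.
Separately, Coulomb forces are known to turn phase separation into modulated order in phenomenological models.
Rotons and charge density waves were found in this way for a charged Bose liquid \cite{LT}, and first-order lines meeting at a critical point were found for a frustrated $\phi^4$ theory \cite{OLD}.

Boudjem\^aa \cite{Boudj} combined the contact, dipolar and Coulomb forces and computed the properties of the gas numerically in the Hartree-Fock-Bogoliubov (HFB) approach.
That calculation assumes a uniform condensate, takes a relative dipolar strength $\epsilon_{dd}<1$, and sets the angle between every wave vector and the dipoles to $\pi/2$.

In this Letter we treat the same gas at zero temperature without these assumptions and without the HFB approximation.
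We first show that the extended GP functional gives the many-body energy up to and including the order of the quantum fluctuations (Theorem 1).
In the regime of Ref.~\cite{Boudj} this proves the formulas for the energy and the structure factor (Theorem 2).
Near $\epsilon_{dd}=1$ it leads to our main result, a transition of the many-body ground state to a modulated phase (Theorems 3 and 4).
To our knowledge this transition has not been described before, and none of the rigorous results above covers the present interaction.
Our interactions are smeared, so our theorems do not contain those for point charges or strong potentials.

We set $\hbar=2m=1$ and place $N=nL^3/\lambda$ bosons on a cubic torus $\Lambda$ of side $L$, with
\begin{equation}\label{H}
H=-\sum_i\Delta_i+\lambda\sum_{i<j}V_L(x_i-x_j),\qquad V_L(x)=L^{-3}\sum_{k\ne0}\tilde V(k)e^{ik\cdot x}.
\end{equation}
Omitting $k=0$ accounts for the neutralizing background and removes the constant Hartree energy.
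The interaction is
\begin{equation}\label{V}
\tilde V(k)=\hat\chi(Rk)^2\left[b+d\cos^2\theta_k+c/k^2\right],\qquad b=g(1-\epsilon_{dd}),\quad d=3g\epsilon_{dd},
\end{equation}
with $b,d,c\ge0$.
The bracket is the potential of Ref.~\cite{Boudj}.
The form factor $\chi\ge0$ is smooth, radial and compactly supported, with $\int\chi=1$.
The physical density is $n/\lambda$ and the physical couplings are $\lambda b,\lambda d,\lambda c$.
Thus $\lambda\to0$ is the weak-coupling limit: $r_s\propto\lambda^{4/3}$, the gas parameter is proportional to $\lambda^2$, and the plasma frequency is $\omega_p=\sqrt{2nc}$.

We shall let the couplings depend on $\lambda$.
A family $\tilde V\ge0$ is called \emph{admissible} if it is continuous for $k\neq0$, even in each component of $k$, bounded by $Ck^{-2}(1+k^2)^{-1}$, and converges to some $\tilde V_0$ as $\lambda\to0$, locally uniformly in $k\ne0$.
Throughout, $o(1)$ denotes a quantity that vanishes when first $L\to\infty$ and then $\lambda\to0$.
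Constants $C$ do not depend on $L$ or $\lambda$.
We write $\int_k=\int d^3k/(2\pi)^3$, an overbar for the spatial average, and $u_k=\av{ue^{-ik\cdot x}}$.
The ground state $\Psi$ is unique and positive.
Its energy is $E_N$, and $\langle\cdot\rangle$ denotes its expectation values.

The Bogoliubov spectrum at density $\nu$, its zero-point energy and the fluctuation energy are
\begin{equation}\label{f}
\varepsilon_k(\nu)=\sqrt{k^4+2\nu k^2\tilde V_0(k)},\qquad Z(\nu)=\frac12\int_k\left[\varepsilon_k(\nu)-k^2\right],\qquad f(\nu)=Z(\nu)-\frac{v_*\nu}{2},
\end{equation}
where $v_*=\int_k\tilde V_0=V_L(0)+o(1)$.
Note that $f(0)=0$ and $-v_*/2\le f'\le0$.
The extended GP functional is
\begin{equation}\label{E}
\mathcal E[\rho]=\frac1\lambda\Big(\av{|\nabla\sqrt\rho|^2}+W[\rho]\Big)+\av{f(\rho)},\qquad W[\rho]=\frac12\sum_{k\ne0}\tilde V(k)|\rho_k|^2 .
\end{equation}

\medskip\noindent\textbf{Theorem 1.}
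\emph{For every admissible family and every $n>0$,}
\begin{equation}\label{T1}
E_N/L^3=\inf\{\mathcal E[\rho]:\ \rho\ge0,\ \av\rho=n\}+o(1).
\end{equation}

The lower bound needs neither localization in boxes nor an estimate on condensation.
It combines the vector-field form of Barta's inequality \cite{Barta} with the collective variables of Bogoliubov and Zubarev \cite{BZ}.
The field is allowed to depend on the local density of each configuration.
Its long-wavelength part yields a smeared version of the Hoffmann-Ostenhof inequality \cite{HO}.

\medskip\noindent\emph{Proof of the lower bound.}
Let $\mu=\lambda\sum_i\delta_{x_i}$, and let $T$ be the kinetic energy per unit volume.
A constant trial function gives $E_N\le0$, so
\begin{equation}\label{apriori}
T+\lambda^{-1}\langle W[\mu]\rangle=E_N/L^3+nV_L(0)/2\le C .
\end{equation}
Let $\mathbf F(x)$ be a smooth vector field with Lipschitz dependence on the configuration, and let $\partial_i$ differentiate this dependence with respect to $x_i$.
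Expanding $\sum_i\int|\nabla_i\Psi+\mathbf F(x_i)\Psi|^2\ge0$ and integrating by parts gives
\begin{equation}\label{barta}
T\ge\Big\langle\lambda^{-1}\av{(\nabla\cdot\mathbf F-|\mathbf F|^2)\mu}+\mathcal S[\mathbf F]\Big\rangle,\qquad
\mathcal S[\mathbf F]=L^{-3}\sum_i(\partial_i\cdot\mathbf F)(x_i).
\end{equation}

(i) \emph{Momentum cells.}
Put $m(p,v,\nu)=v/(1+\sqrt{1+2\nu v/p})$.
Then
\begin{equation}\label{ric}
m+\nu m^2/p=v/2,\qquad Z(\nu)=\nu\int_k m(k^2,\tilde V_0,\nu).
\end{equation}
Since $0\le m\le v/2$, $0\le\partial_vm\le1/2$ and $0\le p\,\partial_pm\le v/4$, the last integral is approximated by Riemann sums uniformly in $\nu$.
Fix $\tau>0$.
We can therefore choose finitely many even functions $\hat e_\alpha\in C_c^\infty(\mathbb R^3\setminus0)$, with $0\le\hat e_\alpha\le1$ and disjoint supports, and numbers $p_\alpha,v_\alpha>0$, with two properties.
First, $k^2\ge p_\alpha$ and $\tilde V\ge v_\alpha$ on the support of $\hat e_\alpha$ for small $\lambda$.
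Second, with $m_\alpha(\nu)=m(p_\alpha,v_\alpha,\nu)$,
\begin{equation}\label{Ztau}
Z_\tau(\nu):=\nu\sum_\alpha m_\alpha(\nu)\int_k\hat e_\alpha^2\ \ge\ Z(\nu)-\tau\nu\qquad(\nu\ge0).
\end{equation}
We also have $m_\alpha+|m_\alpha'|\le C(1+\nu)^{-1/2}$.

Choose an even Schwartz function $\eta\ge0$ with $\int\eta=1$ and compactly supported $\hat\eta$.
After a dilation, $\hat\eta$ vanishes on all the cells and $\int|\nabla\eta|^2\le\tau^2$.
Let all these supports lie in $|k|\le k_1$, and choose an even real $\hat\zeta\in C_c^\infty$ equal to one for $|k|\le2k_1$.
All kernels are periodized, $|x|$ is the distance on the torus, and $C$ may now depend on $\tau$.
Define the fields
\[
\nu=\eta*\mu\ge0,\qquad \sigma=\zeta*\mu,\qquad \phi_\alpha=e_\alpha*\mu .
\]
The supports are disjoint, so
\begin{equation}\label{split}
W[\mu]\ge W[\nu]+\frac12\sum_\alpha v_\alpha\av{\phi_\alpha^2},\qquad\text{and by (\ref{apriori})}\qquad\langle\av{\phi_\alpha^2}\rangle\le C\lambda .
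\end{equation}

(ii) \emph{The density is locally flat at most points.}
Let $\mathbf s=\nabla\sigma/\sqrt{|\nabla\sigma|^2+\lambda}$.
Then $|\mathbf s|\le1$, $|\partial_i\mathbf s|\le C\sqrt\lambda$ and $|\nabla\sigma|\le\mathbf s\cdot\nabla\sigma+\sqrt\lambda$.
Since $\nabla\sigma(y)=-\lambda\sum_i\nabla_i\zeta(y-x_i)$, integration by parts in $x_i$ gives
\[
\langle\av{\mathbf s\cdot\nabla\sigma}\rangle\le\frac{\lambda\|\zeta\|_1}{L^3}\sum_i\int\big(C\sqrt\lambda\,\Psi^2+2\Psi|\nabla_i\Psi|\big)\le C\big(n\sqrt\lambda+\sqrt{\lambda nT}\big).
\]
Hence $D(y)=\int(1+|x-y|)^{-4}|\nabla\sigma(x)|\,dx$ satisfies $\langle\av D\rangle\le C\sqrt\lambda$.
Define the cutoff
\[
w=\max\{0,\min\{1,\,2-\lambda^{-1/4}D\}\}.
\]
Markov's inequality gives $\langle\av{1-w}\rangle\le C\lambda^{1/4}$.
Also $|\partial_iD|+|\partial_i\nu|\le C\lambda$, so $|\partial_iw|\le C\lambda^{3/4}$.

The field $\nabla\sigma$ is band limited, so it is reproduced by convolution with a fixed Schwartz function.
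This gives $|\nabla\sigma(x)|\le C(1+|x-y|)^4D(y)$.
Integrating along a segment and using $\nu=\eta*\sigma$, we find
\begin{equation}\label{flat}
|\sigma(x)-\nu(y)|+|\nu(x)-\nu(y)|\le C\lambda^{1/4}(1+|x-y|)^5\qquad\text{whenever }D(y)\le2\lambda^{1/4}.
\end{equation}

(iii) \emph{The vector field.}
Take $\mathbf F=\mathbf F_0+\mathbf F_1$ with
\[
\mathbf F_0=\eta*\mathbf B,\quad \mathbf B=-\frac{\nabla\nu}{2(\nu+\tau)},\qquad
\mathbf F_1=\sum_\alpha\mathbf A_\alpha*Y_\alpha,\quad \mathbf A_\alpha=\nabla(-\Delta)^{-1}e_\alpha,\quad Y_\alpha=w\,m_\alpha(\nu)\phi_\alpha .
\]
Let $\mathcal I=\av{|\nabla\sqrt{\nu+\tau}|^2}=\av{(\nu+\tau)|\mathbf B|^2}$.
Integration by parts and Jensen's inequality give, for large $L$,
\begin{equation}\label{F0}
\av{(\nabla\cdot\mathbf F_0)\mu}=2\mathcal I,\qquad \av{|\mathbf F_0|^2\mu}\le\mathcal I,\qquad
\mathcal S[\mathbf F_0]=-\frac{\lambda}{2L^3}\sum_i\int\frac{|\nabla\eta(y-x_i)|^2}{\nu(y)+\tau}\,dy\ge-n\tau .
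\end{equation}
Using (\ref{barta}) with $\mathbf F_0$ alone yields $\langle\mathcal I\rangle\le C\lambda$, and hence $\langle\av{|\mathbf B|^2}\rangle\le C\lambda$.

Because $\nabla\cdot\mathbf A_\alpha=-e_\alpha$, we have the exact identity
\begin{equation}\label{div}
\av{(\nabla\cdot\mathbf F_1)\mu}=-\sum_\alpha\av{w\,m_\alpha\phi_\alpha^2}.
\end{equation}
Next, $\av{|\mathbf F_1|^2\mu}$ is a quadratic form in $Y_\alpha(y)$ and $Y_{\alpha'}(y')$, with kernel
\[
\int\mathbf A_\alpha(x-y)\cdot\mathbf A_{\alpha'}(x-y')\,\sigma(x)\,dx .
\]
Here $\sigma$ could replace $\mu$ because the rest of the integrand has wave numbers at most $2k_1$.
Where $w(y)\neq0$, Eq.~(\ref{flat}) shows that replacing $\sigma(x)$ by $\sqrt{\nu(y)\nu(y')}$ changes the kernel by at most $C\lambda^{1/4}(1+|y-y'|)^{-4}$.
After this replacement the form equals $\av{|\sum_\alpha\mathbf A_\alpha*(\sqrt\nu\,Y_\alpha)|^2}$.
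Young's inequality for the error and Parseval's identity for the main term give
\begin{equation}\label{F1}
\av{|\mathbf F_1|^2\mu}\le\sum_\alpha\Big(\av{\nu w^2m_\alpha^2\phi_\alpha^2}/p_\alpha+C\lambda^{1/4}\av{\phi_\alpha^2}\Big).
\end{equation}
The cross term has kernel $\int\eta(x-y')\mathbf A_\alpha(x-y)\sigma(x)\,dx$.
This vanishes when $\sigma(x)$ is replaced by $\nu(y)$, because $\hat\eta\,\hat e_\alpha=0$.
The same estimate therefore gives
\begin{equation}\label{cross}
\big|\av{\mathbf F_0\cdot\mathbf F_1\,\mu}\big|\le C\lambda^{1/4}\Big(\av{|\mathbf B|^2}+\sum_\alpha\av{\phi_\alpha^2}\Big).
\end{equation}

It remains to compute $\mathcal S[\mathbf F_1]$.
When $\partial_i$ acts on $\phi_\alpha$, we obtain the average over $y$ of
\[
\sum_\alpha w(y)\,m_\alpha(\nu(y))\int(\mathbf A_\alpha\cdot\nabla e_\alpha)(x-y)\,\sigma(x)\,dx .
\]
By (\ref{flat}) and $\int\mathbf A_\alpha\cdot\nabla e_\alpha=L^{-3}\sum_k\hat e_\alpha^2$, this average is $\av{wZ_\tau(\nu)}+o(1)$.

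When $\partial_i$ acts on $wm_\alpha$, it produces a factor at most $C\lambda^{3/4}(1+\nu)^{-1/2}$, supported where $D\le2\lambda^{1/4}$.
At such points
\[
\lambda\sum_i|\mathbf A_\alpha(x_i-y)|\le C\int(1+|x-y|)^{-9}\nu(x)\,dx\le C(1+\nu(y)),
\]
by the bound $|\mathbf A_\alpha|\le C(1+|\cdot|)^{-9}*\eta$ and by (\ref{flat}).
This contribution is thus at most $C\lambda^{-1/4}\sum_\alpha\av{\sqrt{1+\nu}\,|\phi_\alpha|}$, whose expectation is $O(\lambda^{1/4})$.
Finally $Z_\tau(\nu)\le C\sqrt\nu$, so the Cauchy-Schwarz inequality gives $\langle\av{(1-w)Z_\tau(\nu)}\rangle\le C\lambda^{1/8}$.
Therefore
\begin{equation}\label{self}
\langle\mathcal S[\mathbf F_1]\rangle=\langle\av{Z_\tau(\nu)}\rangle+o(1).
\end{equation}

(iv) \emph{Collecting terms.}
Insert (\ref{F0})--(\ref{self}) into (\ref{barta}) and add the potential energy (\ref{split}).
The error terms in (\ref{F1}) and (\ref{cross}) contribute $O(\lambda^{1/4})$.
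The remaining coefficient of $\phi_\alpha^2/\lambda$ is $v_\alpha/2-wm_\alpha-w^2\nu m_\alpha^2/p_\alpha$, which is nonnegative by (\ref{ric}).
With (\ref{apriori}) and (\ref{Ztau}) we obtain
\[
E_N/L^3\ge\big\langle\lambda^{-1}(\mathcal I+W[\nu])+\av{f(\nu)}\big\rangle-2n\tau-o(1).
\]
The density $\rho=n(\nu+\tau)/(n+\tau)$ has mean $n$.
It satisfies $\av{|\nabla\sqrt\rho|^2}\le\mathcal I$, $W[\rho]\le W[\nu]$ and $\av{|\rho-\nu|}\le2\tau$.
Hence $E_N/L^3\ge\inf\mathcal E-(2n+v_*)\tau-o(1)$, and $\tau$ is arbitrary. \hfill$\square$

\medskip\noindent\emph{Proof of the upper bound.}
We use a local version of the standard pairing state \cite{GA,Sol}.
Take $0<\tau<1/2$ and a density $\rho_0$ within $\tau$ of the infimum, and put $\rho=(1-2\tau)\rho_0+\tau n$.
Then $\rho\ge\tau n$, $\av\rho=(1-\tau)n$ and $\mathcal E[\rho]\le\inf\mathcal E+(1+2nv_*)\tau$.
Since $\inf\mathcal E\le0$, we also have $\av{|\nabla\sqrt\rho|^2}\le C\lambda$.

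The fluctuation energy has the representation
\begin{equation}\label{var}
f(\nu)=\int_k\min_{0<s\le1}\Big[\frac{k^2(1-s)^2}{4s}-\frac{\nu\tilde V_0(k)(1-s)}2\Big].
\end{equation}
Choose a compact spherical shell $\mathcal K\not\ni0$ with $\int_{k\notin\mathcal K}\tilde V_0\le\tau$.
Restricting (\ref{var}) to $k\in\mathcal K$ and $s\ge\tau$ raises it by at most $(1+v_*)\tau\nu/2$.
Let $s(k,\nu)$ be the restricted minimizer.
The restricted minimum divided by $\nu$ is equicontinuous on $\mathcal K$ for all $\nu>0$, because its first term is at most $\tilde V_0/2$.

Tile $\Lambda$ by cubes $Q$ whose side $\ell$ tends to a large fixed value as $L\to\infty$.
Let $\sqrt{\nu_Q}$ be the mean of $\sqrt\rho$ over $Q$.
Let $\psi_{Qj}$ be the normalized Dirichlet sine modes of $Q$ with wave vectors $k_j\in\mathcal K$, and put $s_{Qj}=s(k_j,\nu_Q)$.
Squeezing these modes gives a Gaussian state whose normal and anomalous density matrices obey
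\[
\tilde n=\sum_{Q,j}\frac{(1-s_{Qj})^2}{4s_{Qj}}|\psi_{Qj}\rangle\langle\psi_{Qj}|,\qquad
\tilde n+\tilde m=-\sum_{Q,j}\frac{1-s_{Qj}}2|\psi_{Qj}\rangle\langle\psi_{Qj}| .
\]
The function $\tilde n(x,x)$ and its gradient are bounded.
For small $\lambda$ we may therefore displace the state by $\Phi=\sqrt{\rho/\lambda-\tilde n(x,x)}$, so that its total density is exactly $\rho/\lambda$.
By Wick's theorem its energy is
\begin{equation}\label{wick}
\int|\nabla\Phi|^2+\frac{L^3}{\lambda}W[\rho]+\mathrm{Tr}(-\Delta\tilde n)+\lambda\iint V_L\,\Phi(x)\Phi(y)(\tilde n+\tilde m)+\frac\lambda2\iint V_L(\tilde n^2+\tilde m^2),
\end{equation}
where the kernels are evaluated at $(x,y)$.

The first term is at most $\lambda^{-1}\int|\nabla\sqrt\rho|^2+C\sqrt\lambda L^3$.
The last is $O(\lambda L^3)$, since $|V_L|\le V_L(0)$.
The same bound on $V_L$ and the Poincar\'e inequality in each cube let us replace $\sqrt\lambda\,\Phi$ by $\sqrt{\nu_Q}$ in the fourth term, with an error $O(\sqrt\lambda L^3)$.
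They also give $\sum_Q\ell^3f(\nu_Q)=\int f(\rho)+O(\sqrt\lambda L^3)$.

As $\ell\to\infty$, the momentum distribution of $\psi_{Qj}$ concentrates at the eight reflections of $k_j$, uniformly for $k_j\in\mathcal K$.
Since $\tilde V\ge0$, the matrix element $\langle\psi_{Qj}|V_L|\psi_{Qj}\rangle$ is asymptotically at least $\tilde V_0(k_j)$.
For large $\ell$, the third and fourth terms are thus bounded by Riemann sums for the restricted form of (\ref{var}), with total at most $\sum_Q\ell^3[f(\nu_Q)+(2+v_*)\tau\nu_Q]+o(1)L^3$.
So (\ref{wick}) is at most $L^3[\inf\mathcal E+C'\tau+o(1)]$, with $C'$ independent of $\tau$.

Finally we fix the particle number.
In the trial state it has mean $(1-\tau)N$ and variance at most $CN$, so it exceeds $N$ with probability $O(1/N)$.
In a sector with $N'>N$ particles the energy is at least $-\lambda N'V_L(0)/2$, so these sectors contribute at least $-o(1)L^3$.
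For $N'\le N$ we have $E_{N'}\ge E_N$.
Indeed, a particle added in the constant orbital costs nothing, and the unrestricted ground state is symmetric.
As $E_N\le0$, the trial energy is at least $E_N-o(1)L^3$. \hfill$\square$

\medskip
We now turn to the equation of state and to the static structure factor $S(k)=N^{-1}\langle|\sum_ie^{ik\cdot x_i}|^2\rangle$ in the regime of Ref.~\cite{Boudj}.

\medskip\noindent\textbf{Theorem 2.}
\emph{Fix $b,d,c\ge0$ with $b+c>0$. Then $E_N/L^3=f(n)+o(1)$. For every continuous $u$ with compact support in $\{k\ne0:\tilde V(k)>0\}$,}
\begin{equation}\label{S}
L^{-3}\sum_ku(k)S(k)=\int_ku(k)\frac{k^2}{\varepsilon_k(n)}+o(1).
\end{equation}

\noindent\emph{Proof.}
The uniform density gives $\inf\mathcal E\le f(n)$.
Any $\rho$ with $\mathcal E[\rho]\le f(n)$ has $\av{|\nabla\sqrt\rho|^2}+W[\rho]\le C\lambda$.
Take $\eta$ as above, with $\hat\eta$ supported in a ball on which $\tilde V$ is bounded away from zero.
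Then $\av{|\eta*\rho-n|^2}\le C\lambda$ and $\av{|\rho-\eta*\rho|}\le C\av{|\nabla\rho|}\le C\sqrt\lambda$.
Since $f$ is Lipschitz, $\inf\mathcal E=f(n)+O(\sqrt\lambda)$.

By symmetry we may take $u$ even in each component.
The argument then applies to $\tilde V+tu$ for small $|t|$, with fluctuation energy $f_t$.
Using $\Psi$ as a trial state gives
\[
f_t(n)-f(n)\le\frac{tn}{2L^3}\sum_ku\,(S-1)+o(1).
\]
Letting $t\to0$ from both sides and using $\partial_tf_t(n)|_{t=0}=\frac n2\int_ku\,(k^2/\varepsilon_k-1)$ proves (\ref{S}). \hfill$\square$

\medskip
The range $R$ can now be removed.
Let $\beta_R=\int_k\hat\chi(Rk)^4(b+d\cos^2\theta_k)^2/2k^2$.
The term $-\beta_Rn^2/2$ in $f$ is the second Born correction, which replaces $g$ by $g-\lambda\beta_R$.
For $R\to0$ the spectrum becomes $\varepsilon_k^2=P(k):=k^4+2Ak^2+\omega_p^2$, with $A=n(b+d\cos^2\theta_k)$.
Its gap does not depend on the DDI.
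For $c>0$ we find
\begin{equation}\label{ell}
\lim_{R\to0}\Big[f(n)+\frac{\beta_Rn^2}2\Big]=\frac{\sqrt{\omega_p}}{30\pi^2}\int_0^1d\cos\theta\,\Big[(3\omega_p^2-4A^2)(\mathsf K-2\mathsf E)-A\omega_p\mathsf K\Big].
\end{equation}
Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of parameter $(1-A/\omega_p)/2$.

To derive (\ref{ell}), let $I_j$ be the finite part of $\int_0^\infty k^{2j}P^{-1/2}dk$.
By dominated convergence, the left side is the angular average of $(I_3+2AI_2+\omega_p^2I_1)/4\pi^2$.
Integrating the derivative of $k^{2j+1}\sqrt P$ gives
\[
(2j+3)I_{j+2}+(4j+4)AI_{j+1}+(2j+1)\omega_p^2I_j=0 .
\]
The substitution $k=\sqrt{\omega_p}\tan(\varphi/2)$ gives $I_0=\mathsf K/\sqrt{\omega_p}$ and $I_1=\sqrt{\omega_p}(\mathsf K-2\mathsf E)$, and (\ref{ell}) follows.
For $A=0$ it reproduces Foldy's value of $-0.803\,r_s^{-3/4}$ Ry per particle.
For $\omega_p\to0$ it becomes the angular average of $2\sqrt2A^{5/2}/15\pi^2$, which is the dipolar LHY energy \cite{LP}.

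The same integrals evaluate the Bogoliubov expression for the depletion, which is the angular average of $(\omega_p^2I_0-2AI_1)/24\pi^2$.
Differentiate its radial integral twice with respect to $A$ and add the total derivative of $k^5P^{-3/2}$.
The result is
\[
\frac1{4\pi^2}\int_0^\infty k^4\Big(3Ak^2+\frac92\omega_p^2\Big)P^{-5/2}dk>0 .
\]
The angular mean of $A$ is $ng$, so by convexity this depletion increases with $\epsilon_{dd}\in[0,1]$ at every $r_s$.
The decrease reported in Ref.~\cite{Boudj} for $r_s>0.15$ does not survive the angular average.
This remark concerns the Bogoliubov expression only, since Theorem 1 does not control the true depletion.

We next consider the regime in which the gas can cease to be uniform.
Fix $d,\beta,\Omega>0$ and set
\begin{equation}\label{window}
b=\lambda\beta,\qquad \omega_p=\lambda\Omega,\qquad\text{so that}\qquad\tilde V_0=d\,\hat\chi(Rk)^2\cos^2\theta_k .
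\end{equation}
The potential is still positive definite, so mean-field theory predicts a uniform state.
For modes perpendicular to the dipoles, however, $f$ now competes with the mean-field energy.
We measure modulation by the variance of the smeared density,
\begin{equation}\label{contrast}
\mathcal C=\sum_{k\ne0}\hat\chi(Rk)^2\langle|\mu_k|^2\rangle=\frac{\lambda n}{L^3}\sum_{k\ne0}\hat\chi(Rk)^2S(k).
\end{equation}
A bounded structure factor would give $\mathcal C=O(\lambda)$.
Let $h(\rho)=\beta\rho^2/2+f(\rho)$, and define
\begin{equation}\label{J}
J(t)=-\frac{h(nt^2)-h(n)-n(t^2-1)h'(n)}{n(t-1)^2(t+1)},\qquad \Omega_r=J(1)=-nh''(n),\qquad \Omega_+=\max_{t\ge0}J(t).
\end{equation}
The function $J$ is smooth for $t>0$, and $J(t)+\beta n(t+1)/2$ is bounded and independent of $\beta$.

\medskip\noindent\textbf{Theorem 3.}
\emph{In the regime (\ref{window}), $E_N/L^3=f(n)+G(\Omega)+o(1)$ with $G\le0$. There is a critical value $\Omega_c\ge0$ with the following properties.}

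(a) \emph{If $\Omega>\Omega_c$, then $G=0$ and $\mathcal C=o(1)$.}

(b) \emph{If $\Omega<\Omega_c$, then $G<0$ and $\mathcal C\ge n|G|/(\Omega_+-\Omega)-o(1)$. For any $\tau>0$, the modes with $\cos^2\theta_k>\tau$ contribute $O(\lambda/\tau)$ to $\mathcal C$, and those with $k^2<\tau\lambda$ contribute $O(\tau)$.}

(c) \emph{$\Omega_r\le\Omega_c\le\max(\Omega_+,0)$, and $\Omega_c>0$ if and only if $\Omega_+>0$. If $\Omega_r>0$ and $J'(1)\ne0$, then $\Omega_c>\Omega_r$.}

\medskip
By (b), the modulation is perpendicular to the dipoles and is not a macroscopic phase separation.

\medskip\noindent\emph{Proof.}
Rescale wave vectors as $k=\sqrt\lambda\,p$.
If $\hat\chi$ is replaced by one in $W$, then $\mathcal E-f(n)$ becomes
\begin{equation}\label{G}
\mathcal G_M[\rho]=\av{|\nabla\sqrt\rho|^2}+\av{h(\rho)}-h(n)+\sum_{p\ne0}\Big(\frac{\Omega^2}{4np^2}+M\cos^2\theta_p\Big)|\rho_p|^2,\qquad M=\frac d{2\lambda}.
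\end{equation}
Let $G_M\le0$ be its infimum over all densities of mean $n$ with a cubic period.
It is nondecreasing in $M$, so $G=\lim_{M\to\infty}G_M$ exists.

Any periodic density fits a large torus after a dilation by a factor tending to one.
As $\hat\chi^2\le1$, this gives $\inf\mathcal E\le f(n)+G_M+o(1)$.
Conversely, let $\mathcal E[\rho]\le f(n)$, and let $\rho'$ be the convolution of $\rho$ with the form factor.
By convexity $\rho'$ has no larger gradient energy.
Its unsmeared interaction equals $W[\rho]$, and $\av{|\rho-\rho'|}\le C\sqrt\lambda$.
Hence $\mathcal E[\rho]\ge f(n)+G_M-C\sqrt\lambda$, and Theorem 1 gives the energy formula.
The function $G$ is nondecreasing in $\Omega$ and jointly concave in $(\beta,\Omega^2)$.
We define $\Omega_c=\inf\{\Omega>0:G=0\}$.

Criteria for the global stability of a uniform state are known for the Ohta-Kawasaki energy \cite{CPW,IZ}.
Here we obtain one by completing a square, in the manner of Bogomolny \cite{Bogo}.
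With $t=\sqrt{\rho/n}$,
\begin{equation}\label{sq}
\mathcal G_M[\rho]\ge\mathcal G_0[\rho]=\sum_{p\ne0}\Big||p|(\sqrt\rho)_p-\frac{\Omega\,\rho_p}{2\sqrt n\,|p|}\Big|^2+n\,\av{(t-1)^2(t+1)\,[\Omega-J(t)]}.
\end{equation}
Indeed, by Parseval's identity the cross term of the square is $-\Omega n\,\av{(t-1)^2(t+1)}$, and the term linear in $\rho-n$ in (\ref{J}) averages to zero.
Thus $G=0$ for $\Omega\ge\Omega_+$.

For the other claims in (c) we use densities independent of $z$, for which $\mathcal G_M=\mathcal G_0$.
Take $\rho=n(1+a\cos p\cdot x)$ with $p^2=\Omega$.
The square in (\ref{sq}) is then $O(a^4)$, and
\begin{equation}\label{stripe}
\mathcal G_0=-\tfrac14n(\Omega_r-\Omega)a^2+O(a^4).
\end{equation}
This proves $\Omega_c\ge\Omega_r$.

Now let $\Omega=\Omega_r>0$ and $\rho=n(1+a\sum_{j=1}^3\cos p_j\cdot x)$, with $p_j^2=\Omega$ and $p_1+p_2+p_3=0$.
The square is again $O(a^4)$, while the cube of the sum of cosines has mean $3/2$.
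Hence
\begin{equation}\label{hex}
\mathcal G_0=-\tfrac38nJ'(1)a^3+O(a^4).
\end{equation}
If $J'(1)\ne0$, this is negative for a suitable small $a$.
It stays negative if we increase $\Omega$ slightly, and if we move $p_1,p_2$ to nearby rational vectors to obtain a cubic period.
So $\Omega_c>\Omega_r$.

If $\Omega_+>0$, then $h$ lies below its tangent at $n$ at some density $\rho_1>0$.
Take layers of density $\rho_1$ filling a small volume fraction $s$, with density $n+O(s)$ elsewhere.
This lowers $\av{h(\rho)}$ by an amount of order $s$.
With a long period and smooth interfaces the gradient term is smaller than this gain.
Thus $\mathcal G_0<0$ for small $\Omega$, which completes (c).

To control $\mathcal C$, use $\Psi$ as a trial state for the Hamiltonian with $\beta-s$ in place of $\beta$.
For any $s<\beta$, of either sign,
\begin{equation}\label{FH}
\tfrac12s\,\mathcal C\le G(\beta,\Omega)-G(\beta-s,\Omega)+o(1).
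\end{equation}
If $\Omega<\Omega_c$, take $s=-2(\Omega_+-\Omega)/n$.
This lowers $\max J$ to $\Omega$ or below, so $G(\beta-s,\Omega)=0$, and the bound in (b) follows.
The remaining claims in (b) follow from $\langle W[\mu]\rangle\le C\lambda$, Eq.~(\ref{apriori}), by keeping only its dipolar or its Coulomb part.

If $\Omega>\Omega_c$, then $G$ vanishes at $(\beta,\Omega')$ for some $\Omega'<\Omega$.
It also vanishes at $(\beta/2,\Omega'')$ for large $\Omega''$.
By concavity it vanishes at $(\beta-s,\Omega)$ for some $s>0$, and (\ref{FH}) proves (a). \hfill$\square$

\medskip
For modes perpendicular to the dipoles, the quadratic part of (\ref{G}) is $\sum_p(p^4-2\Omega_rp^2+\Omega^2)|\rho_p|^2/4np^2$.
When $\Omega_r>0$, the value $\Omega=\Omega_r$ is therefore the roton instability of the uniform state.
Part (c) shows that the modulation sets in earlier whenever $J'(1)\neq0$.

For a short range the two bounds in (c) can meet.
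Let $\beta_R=\int_k\tilde V_0^2/2k^2\propto1/R$ as before, and set $\beta=\beta_R-\delta$ with $\delta>0$ fixed.
The renormalized value of $b$ is then $-\lambda\delta$, so the renormalized $\epsilon_{dd}$ exceeds one.
Put
\begin{equation}\label{n0}
\gamma=\frac{\sqrt2\,d^{5/2}}{45\pi^2},\qquad n_0=\Big(\frac\delta{3\gamma}\Big)^2,\qquad X=\sqrt{n/n_0}.
\end{equation}
The density $n_0$ minimizes the energy per particle $-\delta n/2+\gamma n^{3/2}$ of the neutral liquid.

\medskip\noindent\textbf{Theorem 4.}
\emph{As $R\to0$, $\Omega_r\to\delta n(1-5X/4)$. Moreover:}

(a) \emph{For fixed $n\neq n_0$ and small $R$, a modulated phase exists, that is $\Omega_c>0$, if and only if $n<n_0$.}

(b) \emph{For fixed $X<4/5$ with $X\ne12/25$ and small $R$, $\Omega_c>\Omega_r$.}

(c) \emph{For every small $R$ there is a density $n_R$ at which $\Omega_c=\Omega_r$ exactly. As $R\to0$,}
\begin{equation}\label{point}
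n_R\to\frac{144}{625}\,n_0,\qquad \frac{\Omega_c}{\delta n_R}\to\frac25 .
\end{equation}
\emph{At $n=n_R$ the transition is continuous. For small $\Delta=\Omega_c-\Omega>0$,}
\begin{equation}\label{crit}
C^{-1}\Delta^2\le-G\le C\Delta^2,\qquad C^{-1}\Delta-o(1)\le\mathcal C\le C\Delta+o(1).
\end{equation}
\emph{For each $\tau>0$, the modes with $|k^2/\omega_p-1|>\tau$ contribute at most $C_\tau\Delta^2+o(1)$ to $\mathcal C$.}

\medskip\noindent\emph{Proof.}
With $\Xi(y)=\sqrt{1+2y}-1-y+y^2/2$ we have
\[
h(\rho)=-\frac\delta2\rho^2+\frac12\int_kk^2\,\Xi\big(\rho\tilde V_0/k^2\big).
\]
Here $|y^j\Xi^{(j)}(y)|\le C_j\min(y^2,y^3)$ and $\tilde V_0\le d$.
By dominated convergence the integral term tends to $\gamma\rho^{5/2}$ as $R\to0$.
The convergence is locally uniform on $[0,\infty)$ and holds with all derivatives on $(0,\infty)$.
Also $\Xi(y)/y^2$ is increasing, so $h(\rho)\ge\delta\rho^2/2$ beyond some fixed density, for all small $R$.
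Consequently $J(t)\le C-t/C$, uniformly for small $R$ and for $n$ in compact subsets of $(0,\infty)$.

Using $t^5-\frac52t^2+\frac32=(t-1)^2(t^3+2t^2+3t+\frac32)$, we find that $J$ converges in the same sense to
\begin{equation}\label{J0}
J_0(t)=\delta n\Big[\frac{t+1}2-\frac X3\Big(t^2+t+2-\frac1{2(t+1)}\Big)\Big].
\end{equation}
This function is strictly concave, since $J_0''\le-\delta nX/3$ for $t\ge0$.
Its relevant values are
\[
J_0(0)=J_0'(0)=\frac{\delta n}2(1-X),\qquad J_0(1)=\delta n\Big(1-\frac{5X}4\Big),\qquad J_0'(1)=\frac{\delta n}2\Big(1-\frac{25X}{12}\Big).
\]
So $\max J_0$ is positive for $X<1$ and negative for $X>1$.
Parts (a) and (b) now follow from Theorem 3(c).

The derivative $J_0'(1)$ changes sign at $X=12/25$.
By continuity there are densities $n_R\to(144/625)n_0$ at which $J'(1)=0$.
At $n=n_R$, strict concavity of $J_0$, the convergence of $J$ and the bound at large $t$ give
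\[
J(t)\le J(1)-C^{-1}(t-1)^2/(t+1)\qquad(t\ge0).
\]
Hence $\Omega_+=\Omega_r$, and Theorem 3(c) gives $\Omega_c=\Omega_r$ and (\ref{point}).
Optimizing $a$ in (\ref{stripe}) gives $-G\ge\Delta^2/C$.
Theorem 3(b) then gives the lower bound on $\mathcal C$.

For the upper bounds put $z=(\sqrt\rho-\sqrt n)^2$, so that $2\sqrt n(\sqrt\rho)_p=\rho_p-z_p$ for $p\neq0$.
Equation (\ref{sq}) and the bound on $J$ give
\[
\mathcal G_0[\rho]\ge\sum_{p\ne0}\frac{p^2}{4n}\Big|\Big(1-\frac\Omega{p^2}\Big)\rho_p-z_p\Big|^2+C^{-1}\av{z^2}-C\Delta\,\av{z+z^2}.
\]
Let $\vartheta(p)\in[0,1]$ be continuous and radial, equal to one for $|p^2/\Omega-1|\ge\tau$ and to zero for $|p^2/\Omega-1|\le\tau/2$.
On its support, $|\rho_p|^2$ is at most $C_\tau$ times the sum of $|z_p|^2$ and the $p$th term of the series.
Furthermore $\sum_{p\neq0}|\rho_p|^2\le C\,\av{z+z^2}$, and $\Delta z\le\kappa z^2+\Delta^2/4\kappa$ for any $\kappa>0$.
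Hence, for small $\Delta$ and some $s\in(0,\beta/4)$ depending on $\tau$ but not on $\Delta$,
\begin{equation}\label{coer}
\mathcal G_0[\rho]\ge\sum_{p\ne0}\big[\Delta+s\vartheta(p)\big]|\rho_p|^2-C\Delta^2 .
\end{equation}
In particular $-G\le C\Delta^2$.

Finally, replace $\beta$ in the potential by $\beta-2\Delta-2s\vartheta(k/\sqrt\lambda)$.
This family is admissible and has the same limit $\tilde V_0$.
By Theorem 1, the smoothing argument after (\ref{G}), and (\ref{coer}), its energy density is at least $f(n)-C\Delta^2-o(1)$.
Using $\Psi$ as a trial state and $G\le0$, we obtain
\[
\Delta\,\mathcal C+s\sum_{k\ne0}\vartheta(k/\sqrt\lambda)\,\hat\chi(Rk)^2\langle|\mu_k|^2\rangle\le C\Delta^2+o(1).
\]
This proves the remaining claims. \hfill$\square$

\medskip
In physical units, with renormalized couplings and scattering length $a_s$, Eq.~(\ref{n0}) reads $\sqrt{n_0a_s^3}=5\sqrt\pi(\epsilon_{dd}-1)/(96\sqrt3)$ to leading order.
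The continuous transition occurs at
\[
n=\frac{144}{625}\,n_0,\qquad \hbar\omega_p=\frac25\,gn(\epsilon_{dd}-1).
\]
Just below it, the weight of $S(k)$ in (\ref{contrast}) concentrates on the ring $k_z=0$, $\hbar^2k^2/2m=\hbar\omega_p$.
The trial state (\ref{hex}) that pre-empts the roton is a triangular array of filaments at lower densities and a honeycomb at higher densities.

In conclusion, we have derived the ground state energy of a weakly coupled CBG with DDI from the many-body Hamiltonian.
In the regime previously treated by the HFB approach, the energy and the structure factor take their anisotropic Bogoliubov values.
Near $\epsilon_{dd}=1$, quantum fluctuations and Coulomb repulsion produce a modulated ground state without any trap and at arbitrarily weak coupling.
Its threshold is sharp, and at one point of the phase boundary we have found its exact position, critical exponents and wave number.

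The results have definite limits.
They concern zero temperature, and $R\to0$ is taken after the weak-coupling limit, so that many particles lie within the range of the potential.
Away from $n_R$ we have only bounds on $\Omega_c$.
We have proved a finite density contrast, but neither Bragg order nor condensation.
Establishing both would show that the modulated phase is a supersolid.

\end{document}
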